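\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{On extended regular polygons in\\ point-line incidence graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By the Szemer\'edi--Trotter theorem, $n$ points and $n$ lines in the plane form $O(n^{4/3})$ incidences.
Solymosi conjectured that excluding any fixed subconfiguration lowers this to $o(n^{4/3})$.
Balko and Frankl (2024) refuted the conjecture by showing that, for each $d$, some extended regular $k$-gon has no copy whose coordinates are algebraic of degree at most $d$, and that rational copies exist exactly for $k\in\{3,4,6\}$.
We give a short proof of their theorem.
It uses one linear recurrence in place of Jamison's theorem on slopes, cross-ratios, and the arithmetic of cosines.
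The same recurrence shows that the least suitable $k$ is linear in $d$.
\end{abstract}

\section{Introduction}

For a finite set $P$ of points and a finite set $\mathcal{L}$ of lines in $\mathbb{R}^2$, the \emph{incidence graph} $G(P,\mathcal{L})$ is the oriented graph on $P\cup\mathcal{L}$ with an edge from $p\in P$ to $L\in\mathcal{L}$ whenever $p\in L$.
Isomorphisms and embeddings respect the orientation, so they take points to points and lines to lines.
Szemer\'edi and Trotter~\cite{st} proved that $G(P,\mathcal{L})$ has $O(n^{4/3})$ edges if $|P|=|\mathcal{L}|=n$, and sections of the integer lattice attain this order.

The following conjecture of Solymosi predicts that such extremal examples contain every fixed configuration.

\begin{conjecture}[{\cite[p.~291]{bmp}}]
\label{conj}
Fix a planar configuration $(P_0,\mathcal{L}_0)$.
If $|P|=|\mathcal{L}|=n$ and no subconfiguration of $(P,\mathcal{L})$ has incidence graph isomorphic to $G(P_0,\mathcal{L}_0)$, then $G(P,\mathcal{L})$ has $o(n^{4/3})$ edges.
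\end{conjecture}

Solymosi~\cite{sol06} confirmed this when $P_0$ has no three collinear points and $\mathcal{L}_0$ consists of the lines spanned by $P_0$.
Mirzaei and Suk~\cite{ms} obtained a bound $O(n^{4/3-\varepsilon})$ for grids and conjectured such a saving for every configuration.

Both conjectures were disproved by Balko and Frankl~\cite{bf} and, independently, by Solymosi~\cite{sol24}.
Solymosi observed that the nine-point configuration of Perles is a counterexample, as it has no rational realization.
The theorem of Balko and Frankl goes further, since it treats algebraic coordinates of any bounded degree, and its proof is much longer.
They first classify the realizations of their configuration by Jamison's theorem~\cite{jamison} on $k$ points in general position with only $k$ slopes.
They then evaluate a cross-ratio by trigonometry and study its square with the help of Niven's theorem~\cite{niven}, a quadratic analogue of it, and Lehmer's formula~\cite{lehmer} for the degree of $\cos(2\pi/k)$.

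\section{Our results}

For $k\geq 3$, the \emph{extended regular $k$-gon} is the following configuration in the projective plane.
Its lines are the line at infinity and the $\binom{k}{2}$ \emph{chords} of a regular $k$-gon, that is, the lines through two vertices.
Its points are the $k$ vertices and the $k$ points at infinity of the chords.
We denote its incidence graph by $H_k$.
Every projective image of this configuration has the same incidence graph, and some of these images lie in $\mathbb{R}^2$.

Let $V_d\subseteq\mathbb{R}^2$ consist of the points with both coordinates algebraic of degree at most $d$ over $\mathbb{Q}$.
We say that $H_k$ \emph{occurs in} $V_d$ if it is a subgraph, not necessarily induced, of $G(P,\mathcal{L})$ for some finite $P\subseteq V_d$ and some finite set $\mathcal{L}$ of lines.

\begin{theorem}[Balko and Frankl~\cite{bf}]
\label{thm-main}
For each $d\in\mathbb{N}$, the graph $H_k$ occurs in $V_d$ for only finitely many $k\geq 3$.
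It occurs in $V_1=\mathbb{Q}^2$ if and only if $k\in\{3,4,6\}$.
\end{theorem}

The statement in~\cite{bf} asks for a single $k=k(d)$ such that $H_k$ does not occur in $V_d$, so it is contained in the one above.
The case $d=1$, $k=5$, applied to the lattice examples, refutes Conjecture~\ref{conj}.
Larger values of $d$ cover the extremal examples over any fixed real number field, such as those of Guth and Silier~\cite{gs} and of Solymosi and Tidor~\cite{soltid}.

Our main contribution is a simpler proof of Theorem~\ref{thm-main}.
Beyond linear algebra, it needs only the multiplicativity of field degrees and Gauss's lemma that a monic rational factor of a monic integer polynomial has integer coefficients.
The saving comes from the fact that $H_k$ records \emph{which} chords are parallel, whereas Jamison's theorem has to start from the number of slopes alone.
Two families of parallel pairs give the recurrence $e_{i-1}+e_{i+1}=ce_i$ for the side vectors.
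We never compute $c$.
It is enough that $c$ determines $k$ and has few possible values.

The ingredients are classical.
The recurrence is Coxeter's characterization of affinely regular polygons~\cite{coxeter}, and it is known that these polygons can also be described by parallel chords; see the surveys~\cite{fj,ks}.
Gardner and Gritzmann~\cite{gg} determined the affinely regular lattice polygons.
Huck~\cite{huck}, following them, used the same two pairs of chords as we do to find the fields over which an affinely regular polygon can be drawn.
L\'angi~\cite{langi} studied such recurrences through eigenvalues of circulant matrices.
Our count of the values of $c$ is Kronecker's argument~\cite{kronecker}, and for $d=1$ it amounts to the usual proof of the crystallographic restriction.
We do not assume any of these results.

The proof in~\cite{bf} yields a value of $k(d)$ that is polynomial in $d$.
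With a little Galois theory, the recurrence gives the correct order of growth.
This supplement is not needed for Theorem~\ref{thm-main}.

\begin{theorem}
\label{thm-linear}
For each $d\in\mathbb{N}$, the least $k\geq 3$ such that $H_k$ does not occur in $V_d$ satisfies $2d<k\leq 8d$.
\end{theorem}

\paragraph{Open problems}
The proof of Theorem~\ref{thm-linear} shows that $H_k$ occurs in $V_d$ whenever $\varphi(k)\leq 2d$, where $\varphi$ is Euler's function.
This condition is also necessary if $d=1$ or if $k$ is a power of two.
We do not know whether it is always necessary.

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-main}

We attach a number $c$ to each copy of $H_k$ in $V_d$ and then count the numbers that can arise.

Throughout, indices are read modulo $k$.
If $v_0,\dots,v_{k-1}$ are the vertices of a regular $k$-gon in cyclic order, then the chords $\overline{v_iv_j}$ and $\overline{v_av_b}$ have the same direction exactly when $i+j\equiv a+b$.
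Hence a copy of $H_k$ consists of $2k$ distinct points $v_i,t_i$ and $\binom{k}{2}+1$ distinct lines $L_{i,j}=L_{j,i}$ (for $i\not\equiv j$) and $L_\infty$ such that
\[
v_i,\,v_j,\,t_{i+j}\in L_{i,j}\qquad\text{and}\qquad t_i\in L_\infty .
\]

\begin{lemma}
\label{lem-recurrence}
Suppose that $H_k$ occurs in $V_d$.
Then there are distinct points $u_0,\dots,u_{k-1}\in\mathbb{R}^2$, no three collinear, and a real number $c$ such that the vectors $e_i=u_{i+1}-u_i$ satisfy
\begin{equation}
\label{eq-rec}
e_{i-1}+e_{i+1}=c\,e_i\qquad\text{for all } i.
\end{equation}
Moreover, $c$ lies in a field generated over $\mathbb{Q}$ by twelve numbers of degree at most~$d$.
In particular, $c$ has degree at most $d^{12}$.
\end{lemma}

\begin{proof}
Take a copy of $H_k$ with points in $V_d$.
No three of the points $v_i$ are collinear, since the lines $L_{i,j}$ are distinct.
No $v_i$ lies on $L_\infty$, since $L_{i,i+1}$ and $L_\infty$ would then share the two points $v_i$ and $t_{2i+1}$.

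As in~\cite{bf}, we move $L_\infty$ to infinity.
Let
\[
h(x)=\frac{x-v_0}{\det(x-t_0,\;t_1-t_0)}\qquad\text{and}\qquad u_i=h(v_i).
\]
The denominator is an affine function of $x$ that vanishes exactly on $L_\infty$, and thus not at $v_0$.
So $h$ is a projective transformation that sends $L_\infty$ to infinity.
The points $u_i$ are therefore distinct points of $\mathbb{R}^2$, no three are collinear, and the direction of $\overline{u_iu_j}$ depends only on $i+j$.

In particular, $u_{i+2}-u_{i-1}=e_{i-1}+e_i+e_{i+1}$ is a multiple of $u_{i+1}-u_i=e_i$.
Thus $e_{i-1}+e_{i+1}=c_ie_i$ for some real $c_i$.
Likewise,
\[
u_{i+3}-u_{i-1}=(e_{i-1}+e_{i+1})+(e_i+e_{i+2})=c_ie_i+c_{i+1}e_{i+1}
\]
is a multiple of $u_{i+2}-u_i=e_i+e_{i+1}$.
(The first multiple is zero if $k=3$, and the second if $k=4$.)
As $e_i$ and $e_{i+1}$ are linearly independent, we get $c_i=c_{i+1}$ for all $i$, which is~\eqref{eq-rec}.

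Finally, the equation $e_0+e_2=ce_1$ with $e_1\neq 0$ places $c$ in the field generated by the twelve coordinates of $v_0,v_1,v_2,v_3,t_0,t_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $d$.
For each $k$ such that $H_k$ occurs in $V_d$, Lemma~\ref{lem-recurrence} supplies a number $c$.
We make three observations about it.

\smallskip
(i) \emph{The number $c$ determines $k$.}
By~\eqref{eq-rec}, the coordinates of $e_2,e_3,\dots$ in the basis $e_0,e_1$ depend only on $c$.
Since the points $u_i$ are distinct, $k$ is the least $r\geq 1$ with $e_0+\dots+e_{r-1}=0$.

\smallskip
(ii) \emph{We have $|c|<2$.}
Choose $e_i$ of maximum length.
Then
\[
\|ce_i\|=\|e_{i-1}+e_{i+1}\|\leq\|e_{i-1}\|+\|e_{i+1}\|\leq 2\|e_i\|.
\]
If $|c|\geq 2$, the triangle inequality here is tight, so $e_{i+1}$ is parallel to the nonzero sum $ce_i$.
This makes $u_i,u_{i+1},u_{i+2}$ collinear, a contradiction.

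\smallskip
(iii) \emph{The monic minimal polynomial $f$ of $c$ has integer coefficients, and its roots have absolute value at most $2$.}
Let $A$ be the adjacency matrix of the cycle of length $k$.
Reading~\eqref{eq-rec} in a coordinate in which $e_0$ is nonzero shows that $c$ is an eigenvalue of $A$.
So $f$ divides the characteristic polynomial of $A$, and $f\in\mathbb{Z}[x]$ by Gauss's lemma.
The roots of $f$ are eigenvalues of a nonnegative matrix with row sums $2$, which gives the bound.

\smallskip
By~(iii), if $f$ has degree $D$, then its coefficients are integers of absolute value at most $\sum_j\binom{D}{j}2^j=3^D$.
As $D\leq d^{12}$, there are finitely many possibilities for~$f$, hence for $c$, and hence, by~(i), for $k$.
This proves the first part.

If $d=1$, then $c$ is an integer by~(iii), and $c\in\{-1,0,1\}$ by~(ii).
By~(i), at most three values of $k$ occur, so it remains to check that $3$, $4$, and $6$ do.
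The sets
\[
\{(0,0),(1,0),(0,1)\},\qquad \{0,1\}^2,\qquad \{\pm(1,0),\pm(1,1),\pm(0,1)\}
\]
are affine images of the vertex sets of the regular triangle, square, and hexagon.
Their points are of the form $[x:y:1]$ with $|x|,|y|\leq 1$.
The points at infinity of their chords are of the form $[x:y:0]$ with integers $|x|,|y|\leq 2$, not both zero.
The form $x+3y+5z$ vanishes at none of these points.
Thus the projective transformation $[x:y:z]\mapsto[x:y:x+3y+5z]$ carries all of them into $\mathbb{Q}^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm-linear}}

In this section only, we use a standard fact about cyclotomic fields; see~\cite[Chapter~2]{washington}.

\begin{theorem}[Gauss]
\label{thm-gauss}
If $k\geq 3$ and $\zeta$ is a primitive $k$th root of unity, then $\mathbb{Q}(\zeta+\zeta^{-1})$ is a Galois extension of $\mathbb{Q}$ of degree $\varphi(k)/2$, with group $(\mathbb{Z}/k\mathbb{Z})^\times/\{\pm1\}$.
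If $k\geq 8$ is a power of two, this group is cyclic of order $k/4$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-linear}]
For the upper bound, let $k$ be the power of two with $4d<k\leq 8d$, and suppose that $H_k$ occurs in $V_d$.
Take $c$ and $e_i$ from Lemma~\ref{lem-recurrence}.
By observation~(ii) in Section~\ref{sec-main}, we have $c=\zeta+\zeta^{-1}$ for some nonreal $\zeta$.
The powers of $\zeta$ satisfy the recurrence~\eqref{eq-rec}.
Hence the real-linear isomorphism $\mathbb{R}^2\to\mathbb{C}$ with $e_0\mapsto 1$ and $e_1\mapsto\zeta$ sends $e_j$ to $\zeta^j$ for all $j\geq 0$.
As in~(i), $k$ is the least $r\geq 1$ with $1+\zeta+\dots+\zeta^{r-1}=0$, so $\zeta$ is a primitive $k$th root of unity.

Let $N\subseteq\mathbb{C}$ be the splitting field of the minimal polynomials of the twelve numbers in Lemma~\ref{lem-recurrence}, so that $c\in N$.
By Theorem~\ref{thm-gauss}, the field $\mathbb{Q}(c)$ has an automorphism of order $k/4$.
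It extends to an automorphism $\sigma$ of $N$, whose order is then divisible by $k/4$.
Now $\sigma$ permutes the roots of each of the twelve polynomials in cycles of length at most $d$, and its order is the least common multiple of these lengths.
The prime power $k/4$ must divide one of the lengths, which contradicts $k>4d$.

For the lower bound, let $k\geq 3$ satisfy $\varphi(k)\leq 2d$, as is the case if $k\leq 2d$.
Let $\zeta$ be a primitive $k$th root of unity and put $F=\mathbb{Q}(\zeta+\zeta^{-1})$.
By Theorem~\ref{thm-gauss}, we have $F^2\subseteq V_d$.
The powers of $\zeta$ are the vertices of a regular $k$-gon, and the recurrence shows that their coordinates in the real basis $1,\zeta$ lie in $F$.
In this basis, all $2k$ points of the extended regular $k$-gon have homogeneous coordinates in $F$.
Choose a line with rational coefficients that misses these points, and send it to infinity by a rational projective transformation.
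The result is a copy of $H_k$ with all points in $F^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bf}
M.~Balko and N.~Frankl.
On forbidden configurations in point-line incidence graphs.
arXiv:2409.00954, 2024.

\bibitem{bmp}
P.~Brass, W.~Moser, and J.~Pach.
\emph{Research Problems in Discrete Geometry}.
Springer, 2005.

\bibitem{coxeter}
H.~S.~M. Coxeter.
Affinely regular polygons.
\emph{Abh. Math. Sem. Univ. Hamburg}, 34:38--58, 1969/70.

\bibitem{fj}
J.~C. Fisher and R.~E. Jamison.
Properties of affinely regular polygons.
\emph{Geom. Dedicata}, 69:241--259, 1998.

\bibitem{gg}
R.~J. Gardner and P.~Gritzmann.
Discrete tomography: determination of finite sets by X-rays.
\emph{Trans. Amer. Math. Soc.}, 349:2271--2295, 1997.

\bibitem{gs}
L.~Guth and O.~Silier.
Sharp Szemer\'edi--Trotter constructions in the plane.
arXiv:2112.00306, 2021.

\bibitem{huck}
C.~Huck.
A note on affinely regular polygons.
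arXiv:0801.3218, 2008.

\bibitem{jamison}
R.~E. Jamison.
Few slopes without collinearity.
\emph{Discrete Math.}, 60:199--206, 1986.

\bibitem{ks}
G.~Korchm\'aros and T.~Sz\H{o}nyi.
Affinely regular polygons in an affine plane.
\emph{Contrib. Discrete Math.}, 3(1):20--38, 2008.

\bibitem{kronecker}
L.~Kronecker.
Zwei S\"atze \"uber Gleichungen mit ganzzahligen Coefficienten.
\emph{J. Reine Angew. Math.}, 53:173--175, 1857.

\bibitem{langi}
Z.~L\'angi.
A characterization of affinely regular polygons.
arXiv:1706.03036, 2017.

\bibitem{lehmer}
D.~H. Lehmer.
A note on trigonometric algebraic numbers.
\emph{Amer. Math. Monthly}, 40:165--166, 1933.

\bibitem{ms}
M.~Mirzaei and A.~Suk.
On grids in point-line arrangements in the plane.
\emph{Discrete Comput. Geom.}, 65:1232--1243, 2021.

\bibitem{niven}
I.~Niven.
\emph{Irrational Numbers}.
Mathematical Association of America, 1956.

\bibitem{sol06}
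J.~Solymosi.
Dense arrangements are locally very dense.~I.
\emph{SIAM J. Discrete Math.}, 20:623--627, 2006.

\bibitem{sol24}
J.~Solymosi.
On Perles' configuration.
arXiv:2408.09370, 2024.

\bibitem{soltid}
J.~Solymosi and J.~Tidor.
Tight examples for the Szemer\'edi--Trotter theorem.
arXiv:2612.39750, 2026.

\bibitem{st}
E.~Szemer\'edi and W.~T. Trotter, Jr.
Extremal problems in discrete geometry.
\emph{Combinatorica}, 3:381--392, 1983.

\bibitem{washington}
L.~C. Washington.
\emph{Introduction to Cyclotomic Fields}.
Springer, second edition, 1997.

\end{thebibliography}

\end{document}
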